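\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hh}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\bb}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\oo}{\mathcal M}
\newcommand{\MM}{\mathfrak M}
\newcommand{\g}{\mathfrak g}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\tW}{\widetilde W}
\newcommand{\tS}{\widetilde S}
\newcommand{\Htop}{\mathsf H_{\rm top}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sq}{\hfill$\square$\medskip}

\begin{document}

\centerline{\LARGE\bf Quantum tori and $G$-bundles on elliptic curves:}
\vskip 3mm
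\centerline{\LARGE\bf a short proof of the classification theorem.}
\vskip 8mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\hh[W]$ be the crossed product of a quantum torus with the Weyl group of a
semisimple group $G$. Baranovsky, Evens and Ginzburg labelled the simple
$\hh[W]$-modules in a category of BGG type by semistable $G$-bundles on an
elliptic curve, together with certain representations of their automorphism
groups. We give a short proof of this theorem, starting from Atiyah's
classification of vector bundles and the Springer correspondence for connected
groups. Liouville's theorem takes the place of loop groups, and Frobenius
reciprocity takes the place of Clifford theory. The argument does not need $G$
to be simply connected, and it computes the weight multiplicities of the simple
modules.
\end{abstract}

\centerline{\sf Table of Contents}
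\begin{center}\footnotesize\bf
\begin{tabular}{rl}
1.& Introduction\\
2.& Simple modules over $\hh[W]$\\
3.& Semistable bundles and tame monodromy\\
4.& From $G$-bundles to $\hh[W]$-modules\\
  & Appendix: Springer theory on a disconnected flag variety
\end{tabular}
\end{center}

\section{Introduction.}

We give a new proof of the main theorem of Baranovsky, Evens and Ginzburg
[BEG, Theorem 5.5]. That theorem matches the simple objects of a category
$\oo(\hh[W],\A)$ with pairs $(P,\alpha)$, where $P$ is a semistable $G$-bundle
on $\E=\C^*/q^\Z$ and $\alpha$ is an `admissible' representation of
$\Aut P/\Aut^\circ P$. The precise statement is Theorem 4.2 below. No result of
[BEG] is used in its proof.

In \S2 we list the simple modules by Mackey's method of little groups. They are
indexed by a point $\la$ of an abelian variety and an irreducible
representation of its stabilizer $W^\la\subset W$, as in [BEG, \S3].

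In \S3 we describe semistable bundles and their isomorphisms by constant
matrices. Such a description is known. In [BEG] it comes from $q$-conjugacy
classes in the formal loop group, by way of [BG], normal forms, and the affine
Bruhat decomposition. Friedman and Morgan [FM, \S4] obtain it from Yang--Mills
theory and deformation theory, and Fr\u a\c til\u a, Gunningham and Li [FGL] from
the geometry of the moduli stack. From [BG, Theorem 4.2] we take the idea of
using Atiyah's theorem to find a connection for which all holomorphic sections
are horizontal. We normalize the connection differently, so that this property
follows from Liouville's theorem (Lemma 3.1).

In \S4 the same lemma identifies the $B$-structures on a bundle with fixed
points in $G/B$. These form several copies of a Springer fiber in $H/B_H$, where
$H$ is a possibly disconnected reductive group with Weyl group $W^\la$ and
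$B_H$ is a Borel subgroup of $H^\circ$. For the global geometry of
$B$-structures, which we do not need, see [BZN].

The Appendix proves the Springer correspondence for $H$. The proofs in
[BEG, Appendix] and [ABPS, \S4] treat one irreducible representation at a time,
and must control the projective representations and $2$-cocycles of Clifford
theory. We compute a single endomorphism algebra instead. This point of view
goes back to [BM], and it is used for disconnected groups, together with
disconnected flag varieties, in the sheaf-theoretic works [AMS1], [AMS2], [DS].
In our case the computation is linear algebra.

Besides textbook facts on algebraic groups and line bundles, we quote three
classical theorems, stated at the start of \S3, and the Springer correspondence
for \emph{connected} groups, stated in the Appendix. The latter is an input in
[BEG] as well.

\section{Simple modules over $\hh[W]$.}

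Let $G$ be a connected complex semisimple group with Lie algebra $\g$. Fix a
Borel subgroup $B=TU$, with maximal torus $T$ and unipotent radical $U$. Let $W$
be the Weyl group, and write $\dot w\in N_G(T)$ for a lift of $w\in W$. Put
$\X=X^*(T)$ and $\Y=X_*(T)$. Fix $q\in\C$ with $0<|q|<1$.

The \emph{quantum torus} $\hh$ is the space $\C\X\otimes\C\Y$, with the two
group algebras as subalgebras and with
\[
e^ye^x=q^{\langle x,y\rangle}e^xe^y,\qquad x\in\X,\ y\in\Y .
\]
Let $\hh[W]=\hh\rtimes W$ and $\A=\C\X=\C[T]$. The objects of $\oo(\hh[W],\A)$
are the finitely generated $\hh[W]$-modules on which $\A$ acts locally finitely.
For $t\in T$, let $M(t)$ be the subspace of a module $M$ on which $\A$ acts by
evaluation at $t$.

Write $q^y=y(q)\in T$. The group $\tW=\Y\rtimes W$ acts on $T$, with $y$ acting
by $t\mapsto q^{-y}t$, and the relation above says that
$\hh[W]=\C[T]\rtimes\tW$. Put $\La=T/q^\Y$. Let $t\in T$ have image
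$\la\in\La$. Since $\Y$ acts freely on $T$, the stabilizer $\tW_t$ projects
isomorphically onto the stabilizer $W^\la\subset W$. For an irreducible
representation $\chi$ of $W^\la$ we may therefore form
\[
I(\la,\chi)=\hh[W]\otimes_{\A\rtimes\tW_t}\chi ,
\]
where $\A$ acts on $\chi$ by evaluation at $t$.

{\bf Proposition 2.1} (cf.\ [BEG, 3.4--3.6]). {\it The assignment
$(\la,\chi)\mapsto I(\la,\chi)$ is a bijection from $W$-orbits of pairs to
isomorphism classes of simple objects of $\oo(\hh[W],\A)$. The space
$I(\la,\chi)(t')$ has dimension $\dim\chi$ if the image of $t'$ lies in $W\la$,
and is zero otherwise.}

{\sl Proof.} We have $I(\la,\chi)=\bigoplus_{g\in\tW/\tW_t}g\otimes\chi$, and
the summands have the distinct weights $gt$. This gives the last assertion. A
nonzero submodule is the sum of its weight spaces, which $\tW$ permutes
transitively. So it meets $1\otimes\chi$, hence contains it, hence is
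everything. Thus $I(\la,\chi)$ is simple.

Conversely, let $M$ be a simple object. Local finiteness gives $M(t)\ne0$ for
some $t$. The finite group $\tW_t$ has an irreducible subrepresentation
$\chi\subset M(t)$. The resulting map $I(\la,\chi)\to M$ is nonzero, so it is an
isomorphism, and $M(t)=\chi$. The only choice made was that of $t$ in the orbit
of weights of $M$. Replacing $t$ by $gt$ conjugates $(\la,\chi)$ by the image of
$g$ in $W$. \sq

\section{Semistable bundles and tame monodromy.}

Write $q=e^{2\pi i\tau}$ and $\Gamma=\Z+\Z\tau$, so that $\E=\C/\Gamma$. All
bundles are holomorphic. Let $\MM(\E,G)$ be the set of isomorphism classes of
topologically trivial semistable $G$-bundles on $\E$. If $G$ is simply
connected, as in [BEG], topological triviality is automatic. We use the
following theorems.
\begin{itemize}
\item[(At)] For each $r\geq1$, exactly one indecomposable vector bundle $F_r$ on
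$\E$ of rank $r$ and degree $0$ has a nonzero section. Every indecomposable
bundle of rank $r$ and degree $0$ is $\LL\otimes F_r$ for a line bundle $\LL$ of
degree $0$ [At, Theorem 5].
\item[(Ra)] A $G$-bundle $P$ is semistable if and only if its adjoint vector
bundle $\g_P$ is semistable [Ra, Corollary 3.18].
\item[(St)] In a simply connected semisimple group, centralizers of semisimple
elements are connected [St, Theorem 8.1].
\end{itemize}

A homomorphism $\rho:\Gamma\to G$ defines a flat bundle
$P_\rho=(\C\times G)/\Gamma$, where $\gamma(z,g)=(z+\gamma,\rho(\gamma)g)$.
Sections of the associated bundle with fiber $F$ are holomorphic maps
$f:\C\to F$ with $f(z+\gamma)=\rho(\gamma)f(z)$. Similarly, a linear
representation $\rho$ of $\Gamma$ on $V$ defines a vector bundle $V_\rho$.

Call a homomorphism $\sigma$ from $\Gamma$ to a linear algebraic group
\emph{unitary} if its image is relatively compact. Call $\rho$ \emph{tame} if
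\[
\rho(m+n\tau)=\sigma(m+n\tau)\,u^n ,
\]
where $\sigma$ is unitary and $u$ is a unipotent element commuting with
$\sigma$. The pair $(\sigma,u)$ is determined by $\rho$ through the Jordan
decomposition. Tameness is preserved by products and by homomorphisms of
algebraic groups. In particular it is preserved by sums, tensor products and
duals of representations. Since $\Ad$ is a proper map, $\rho:\Gamma\to G$ is
tame as soon as $\Ad\rho$ is.

{\bf Lemma 3.1} (cf.\ [BG, Lemma 3.6]). {\it If $\rho:\Gamma\to GL(V)$ is tame,
every section of $V_\rho$ is constant. Hence, if $\rho'$ is also tame, every
morphism $V_\rho\to V'_{\rho'}$ is a constant $\Gamma$-equivariant map
$V\to V'$.}

{\sl Proof.} The norm of $\rho(m+n\tau)$ is $O((1+|n|)^d)$, uniformly in $m$,
where $d=\dim V$. A section $f$ is bounded on a period parallelogram, so
\[
\|f(z)\|\le C\,(1+|\operatorname{Im}z|)^d .
\]
By Liouville's theorem $f$ is a polynomial. It is bounded on $\R$, so it is
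constant. For the second assertion apply the first to $\Hom(V,V')$. \sq

{\bf Proposition 3.2.} {\it {\rm(i)} For tame $\rho,\rho':\Gamma\to G$, the
isomorphisms $P_\rho\to P_{\rho'}$ are the elements $g\in G$ with
$g\rho g^{-1}=\rho'$.

{\rm(ii)} A $G$-bundle is semistable if and only if it is isomorphic to $P_\rho$
for a tame $\rho$.}

{\sl Proof.} Part (i) is Lemma 3.1 applied in a faithful representation of $G$.

(ii) Commuting operators preserve a full flag. So the adjoint bundle of $P_\rho$
is an iterated extension of flat line bundles. These have degree $0$, and
$P_\rho$ is semistable by (Ra).

Conversely, let $P$ be semistable. Then $\g_P$ is semistable of degree $0$, so
its indecomposable summands have degree $0$ and have the form $\LL\otimes F_r$.
Every line bundle of degree $0$ comes from a unitary character of $\Gamma$. Let
$J$ be a unipotent Jordan block of size $r$. The bundle defined by
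$m+n\tau\mapsto J^n$ has degree $0$ and a nonzero section. By Lemma 3.1 its
endomorphism ring is the local ring $\C[J]$, so it is indecomposable. Hence it
is $F_r$. We conclude that $\g_P\simeq V_\nu$ for a tame representation $\nu$.

This gives $\g_P$ a flat holomorphic connection. By Lemma 3.1 the Lie bracket
$V_\nu\otimes V_\nu\to V_\nu$ is horizontal. So, in a local trivialization of
$P$, the connection form takes values in $\operatorname{Der}\g$. As
$\operatorname{ad}:\g\to\operatorname{Der}\g$ is an isomorphism, the connection
is induced by a unique flat holomorphic connection on $P$. Let $\rho$ be its
monodromy. Then $P\simeq P_\rho$, and $\rho$ is tame because
$\Ad\rho\simeq\nu$. \sq

Recall that $\C^*/q^\Z\simeq\operatorname{Pic}^0(\E)\simeq\Hom(\Gamma,U(1))$.
Tensoring with $\Y$ identifies $\La$, $W$-equivariantly, with the set of
$T$-bundles of degree $0$ and with the set of unitary homomorphisms
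$\Gamma\to T$. Let $\sigma_\la$ be the homomorphism attached to $\la$.
Explicitly, if $\la$ is the class of $t=\exp2\pi i(\xi+\tau\eta)$ with
$\xi,\eta\in\Y\otimes\R$, then
\[
\sigma_\la(1)=\exp(-2\pi i\eta),\qquad \sigma_\la(\tau)=\exp(2\pi i\xi).
\]
Put $H_\la=Z_G(\sigma_\la)$. The group $H_\la^\circ$ is reductive with maximal
torus $T$, and its roots are the roots $\beta$ of $G$ with
$\beta\circ\sigma_\la=1$. Directly from the definition,
\[
N_{H_\la}(T)/T=W^\la . \tag{3.3}
\]
We also have, for $g\in G$,
\[
g\sigma_\mu g^{-1}=\sigma_\la
\quad\Longleftrightarrow\quad
g\in H_\la\dot w\ \text{ for some $w\in W$ with }w\mu=\la . \tag{3.4}
\]
Indeed, if the left side holds, then $gTg^{-1}$ and $T$ are maximal tori of
$H_\la^\circ$, so $g\in H_\la^\circ N_G(T)$. The rest is clear.

For a unipotent $u\in H_\la$, let $P_{\la,u}$ be the bundle of the tame
homomorphism given by $(\sigma_\la,u)$.

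{\bf Corollary 3.5} (cf.\ [FM, Theorem 4.5], [BEG, Theorem 5.6]). {\it Let $\la$
run over representatives of $\La/W$, and let $u$ run over representatives of the
unipotent conjugacy classes of $H_\la$. Then $P_{\la,u}$ runs exactly once over
$\MM(\E,G)$. Moreover $\Aut P_{\la,u}=Z_{H_\la}(u)$.}

{\sl Proof.} The bundle $P_{\la,u}$ is semistable. It is topologically trivial,
because we can deform $u$ to $1$ along $\exp(s\log u)$ and then deform
$\sigma_\la$ to $1$ inside $T$.

Next we show that every $P\in\MM(\E,G)$ is some $P_{\la,u}$. The obstruction to
lifting $P$ to the simply connected cover of $G$ is a topological class in
$H^2(\E,\pi_1(G))$, so it vanishes. A lift is semistable by (Ra). We may thus
assume, for this step, that $G$ is simply connected. Write $P\simeq P_\rho$ with
$\rho$ given by $(\sigma,u)$. By (St), the group $Z_G(\sigma(1))$ is connected.
One of its maximal tori contains the semisimple element $\sigma(\tau)$, and all
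of them contain the central semisimple element $\sigma(1)$. So $\sigma$ is
conjugate to some $\sigma_\la$. Conjugating further by $N_G(T)$ moves $\la$ to
any point of its orbit.

Finally, by Proposition 3.2(i), the isomorphisms $P_{\mu,v}\to P_{\la,u}$ are
the elements $g$ with $g\sigma_\mu g^{-1}=\sigma_\la$ and $gvg^{-1}=u$. The
remaining assertions follow from (3.4). \sq

{\bf Remark.} The gauge transformation $\zeta^\eta=\exp(2\pi iz\eta)$, where
$\zeta=e^{2\pi iz}$, turns $P_{\la,u}$ into the bundle on $\C^*/q^\Z$ with
multiplier $t\cdot\zeta^\eta u\zeta^{-\eta}$. This product of a constant
semisimple loop and a unipotent loop links our parameters with the normal forms
of [BEG]. It plays no role below.

\section{From $G$-bundles to $\hh[W]$-modules.}

Let $P\in\MM(\E,G)$. A \emph{$B$-structure} on $P$ is a reduction to $B$ whose
induced $T$-bundle, under $B\to B/U=T$, has degree $0$. The class of this
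$T$-bundle in $\La$ is the \emph{type} of the $B$-structure. (The degree
condition is implicit in [BEG], where the map $\nu$ of diagram (5.3) takes
values in topologically trivial $T$-bundles.) Let $\bb_P$ be the variety of
$B$-structures on $P$, and let $\bb_{P,\mu}$ consist of those of type $\mu$. The
group $\Aut P$ acts on both.

Write $\Htop$ for the top-degree complex homology of a variety, with
$\Htop(\varnothing)=0$. An algebraic group acts on homology through its group of
components.

{\bf Definition 4.1} ([BEG, 5.4]). The irreducible constituents of
$\Htop(\bb_P)$ are called the \emph{admissible} representations of
$\Aut P/\Aut^\circ P$.

{\bf Theorem 4.2.} {\it There is a canonical bijection
$(P,\alpha)\mapsto L(P,\alpha)$ from the isomorphism classes of pairs, with
$P\in\MM(\E,G)$ and $\alpha$ an admissible representation of
$\Aut P/\Aut^\circ P$, onto the isomorphism classes of simple objects of
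$\oo(\hh[W],\A)$. If $t\in T$ has image $\mu\in\La$, then}
\[
\dim L(P,\alpha)(t)=\dim\Hom_{\Aut P}\bigl(\alpha,\ \Htop(\bb_{P,\mu})\bigr).
\tag{4.3}
\]

By Proposition 2.1 and Corollary 3.5, both sets are partitioned by $\La/W$. To
compare the parts lying over $\la$, we compute $\bb_P$.

{\bf Proposition 4.4.} {\it Let $P=P_{\la,u}$, $H=H_\la$ and $B_H=H\cap B$. Then
$B_H$ is a Borel subgroup of $H^\circ$, and $\bb_P$ is the disjoint union of the
closed subvarieties $\bb_{P,\mu}$ with $\mu\in W\la$. Each of these is
isomorphic to the fixed point variety $(H/B_H)^u$, equivariantly for
$\Aut P=Z_H(u)$.}

{\sl Proof.} Let $\rho$ be given by $(\sigma_\la,u)$. A reduction of $P$ to $B$
is a holomorphic map $f:\C\to G/B$ with $f(z+\gamma)=\rho(\gamma)f(z)$. Embed
$G/B$ in $\mathbb P(V)$ as the orbit of the highest weight line, where $V$ is
irreducible with regular highest weight. Then $f$ defines a line subbundle
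$\LL\subset V_\rho$, which is associated with the induced $T$-bundle by that
weight. If $f$ is a $B$-structure, then $\deg\LL=0$, so $\LL$ comes from a
unitary character. By Lemma 3.1 the inclusion $\LL\to V_\rho$ is constant, and
therefore so is $f$. Conversely, a constant $f$ induces a flat $T$-bundle, which
has degree $0$. Thus evaluation at $z=0$ identifies $\bb_P$ with the variety of
points of $G/B$ fixed by $\rho$, that is, by both $\sigma_\la$ and $u$.

Let $gB$ be fixed by $\sigma_\la$. The group $g^{-1}\sigma_\la(\Gamma)g\subset B$
consists of semisimple elements, so it is $B$-conjugate into $T$
[Bo, Theorem 10.6]. After changing $g$ within its coset we have
$g^{-1}\sigma_\la g=\sigma_\mu$ for some $\mu$. This $\mu$ depends only on $gB$,
since $\sigma_\mu$ is the reduction of $g^{-1}\sigma_\la g$ modulo $U$. By (3.3)
and (3.4), the fixed set of $\sigma_\la$ is therefore the disjoint union of the
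orbits
\[
\OO_\mu=H\dot wB/B,\qquad \mu\in W\la,\quad w\mu=\la .
\]
If $gB\in\OO_\mu$ is also fixed by $u$, then $g^{-1}ug\in U$, so the
corresponding $B$-structure has type $\mu$. Hence $\bb_{P,\mu}=(\OO_\mu)^u$ for
$\mu\in W\la$, and no other type occurs.

The stabilizer of $\dot wB$ in $H$ is
$T\cdot(H\cap\dot wU\dot w^{-1})$. It is solvable, and it is connected because
closed subgroups of complex unipotent groups are connected. Its Lie algebra
contains one root space from each pair of opposite roots of $H^\circ$. So it is
a Borel subgroup of $H^\circ$; for $w=1$ it is $B_H$. These Borel subgroups are
conjugate, so every $\OO_\mu$ is isomorphic to $H/B_H$ as an $H$-variety. In
particular $\OO_\mu$ is projective, hence closed in $G/B$. \sq

{\bf End of proof of Theorem 4.2.} Fix $\la\in\La$ and put $H=H_\la$. For a
unipotent $u\in H$, set $\tS(u)=\Htop((H/B_H)^u)$. By Proposition 4.4, the
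representation $\Htop(\bb_{P_{\la,u}})$ is a sum of $|W\la|$ copies of $\tS(u)$.
So, by Corollary 3.5, the pairs $(P,\alpha)$ lying over $W\la$ correspond to the
$H$-conjugacy classes of pairs $(u,\alpha)$, where $\alpha$ is an irreducible
constituent of the $Z_H(u)$-module $\tS(u)$. By (3.3) and Theorem A.1 below, the
assignment
\[
(u,\alpha)\ \longmapsto\ \chi_{u,\alpha}=\Hom_{Z_H(u)}(\alpha,\tS(u))
\]
is a bijection from these classes to the irreducible representations of $W^\la$.
Put
\[
L(P_{\la,u},\alpha)=I(\la,\chi_{u,\alpha}).
\]
As $\la$ runs over representatives of $\La/W$, Proposition 2.1 shows that each
simple object is obtained exactly once. Formula (4.3) follows from Propositions
2.1 and 4.4: both sides equal $\dim\chi_{u,\alpha}$ if $\mu\in W\la$, and both
vanish otherwise.

It remains to see that the choice of representatives is immaterial. Conjugation
by $\dot w$ carries $(H_\la,T,u,\alpha)$ to the data describing the same pair
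$(P,\alpha)$ at the point $w\la$. By the last assertion of Theorem A.1, this
replaces $(\la,\chi_{u,\alpha})$ by a $W$-conjugate pair, which gives the same
module. \sq

{\bf Example.} Let $G=PGL_2$, and let $\la\in\La\simeq\E$ have order two. Then
$H_\la=N_G(T)$ and $W^\la=W$. The only bundle over $\la$ is $P=P_{\la,1}$, and
$\bb_P$ consists of two points, which $\Aut P/\Aut^\circ P=\Z/2$ interchanges.
Both characters of $\Z/2$ are admissible, and they give the two simple modules
over $\la$. The group $H_\la$ can also be disconnected for simply connected $G$;
see Vogan's example in [BEG, \S5].

\section*{Appendix: Springer theory on a disconnected flag variety.}

Let $H$ be a complex linear algebraic group whose identity component $K$ is
reductive. Fix a maximal torus and a Borel subgroup $T\subset B_K\subset K$, and
put $W_K=N_K(T)/T$ and $W_H=N_H(T)/T$. Every unipotent element $u\in H$ lies in
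$K$. Set
\[
S(u)=\Htop\bigl((K/B_K)^u\bigr),\qquad \tS(u)=\Htop\bigl((H/B_K)^u\bigr).
\]
Left translation by $h\in H$ maps $\tS(u)$ to $\tS(huh^{-1})$. Let $R_H$ be the
algebra of families $r_u\in\End\tS(u)$, indexed by all unipotent $u$, that are
$H$-equivariant: $hr_u=r_{huh^{-1}}h$. Define $R_K$ in the same way, using $K$
and $S(u)$. Restricting a family to one element of each conjugacy class gives
\[
R_H=\prod_{u}\End_{Z_H(u)}\tS(u),\qquad R_K=\prod_{u}\End_{Z_K(u)}S(u),
\]
where the products are over the unipotent classes of $H$ and of $K$
respectively.

The classical Springer correspondence provides a $K$-equivariant family of
actions of $W_K$ on the spaces $S(u)$, with two properties.
\begin{itemize}
\item[(S1)] The resulting map $\C[W_K]\to R_K$ is an isomorphism.
\item[(S2)] An isomorphism $\theta$ of triples $(K,B_K,T)$ induces maps
$\theta:S(u)\to S(\theta u)$ satisfying $\theta\circ w=\theta(w)\circ\theta$.
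\end{itemize}
By Wedderburn's theorem, (S1) restates the usual assertion that the nonzero
multiplicity spaces $\Hom_{Z_K(u)}(\psi,S(u))$ list each irreducible
$W_K$-module once; see [CG, \S\S3.4--3.6]. One passes from the nilpotent
elements used there to unipotent elements by the exponential map. Property (S2)
holds because the construction of the action involves no choices; see also
[ABPS, \S4].

{\bf Theorem A.1} (cf.\ [BEG, Theorem A.3]). {\it There is an algebra
isomorphism $\C[W_H]\simeq R_H$. The assignment
\[
(u,\alpha)\ \longmapsto\ \chi_{u,\alpha}=\Hom_{Z_H(u)}(\alpha,\tS(u))
\]
is a bijection from the $H$-conjugacy classes of pairs, with $u$ unipotent and
$\alpha$ an irreducible constituent of $\tS(u)$, onto the isomorphism classes of
irreducible $W_H$-modules. This bijection is independent of $B_K$ and is
compatible with isomorphisms of pairs $(H,T)$.}

{\sl Proof.} Let $\Omega=(N_H(T)\cap N_H(B_K))/T$. The group $K$ acts
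transitively on pairs consisting of a Borel subgroup and a maximal torus in it,
and the stabilizer of $(B_K,T)$ is $T$. Hence $\Omega\simeq H/K$ and
$W_H=W_K\rtimes\Omega$.

Let $\omega=nT\in\Omega$ act on $H/B_K$ by $hB_K\mapsto hn^{-1}B_K$. This action
commutes with $H$, so each $\omega$ defines an element of $R_H$. It also
permutes the connected components of $H/B_K$ simply transitively. In particular,
the fixed sets of $u$ in the various components are isomorphic, and have the
same dimension. Labelling the components first by $\Omega$ and then by $H/K$, we
obtain
\[
\tS(u)\ =\ \bigoplus_{\omega\in\Omega}\omega\,S(u)
\ =\ \bigoplus_{h\in H/K}h\,S(h^{-1}uh). \tag{A.2}
\]

{\bf Step 1: a basis of $R_H$.} Let $R'$ be the space of $K$-equivariant
families of maps $\phi_u:S(u)\to\tS(u)$. By the second decomposition in (A.2),
restriction $R_H\to R'$ is bijective. Indeed, the only possible extension of
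$\phi$ is
\[
hs\ \longmapsto\ h\,\phi_{h^{-1}uh}(s),\qquad s\in S(h^{-1}uh).
\]
This is well defined because $\phi$ is $K$-equivariant, and it is
$H$-equivariant by construction. By the first decomposition in (A.2), we have
$R'=\bigoplus_\omega\omega R_K$.

Let $\tilde w\in R_H$ be the extension of $w\in W_K$. Uniqueness of extensions
shows that $w\mapsto\tilde w$ is a homomorphism. By (S1), the products
$\omega\tilde w$ form a basis of $R_H$.

{\bf Step 2: the multiplication.} Let $\omega=nT$, and let $\theta$ be
conjugation by $n$. For $k\in K$ we have
\[
\omega^{-1}(kB_K)=knB_K=n\cdot\theta^{-1}(k)B_K .
\]
So $\omega^{-1}=n\circ\theta^{-1}$ on $S(u)$. Using the $H$-equivariance of
$\tilde w$ and then (S2), we find that on $S(u)$
\[
\tilde w\circ\omega^{-1}
=n\circ w\circ\theta^{-1}
=n\circ\theta^{-1}\circ\theta(w)
=\omega^{-1}\circ\theta(w).
\]
By Step 1 this gives $\omega\tilde w\omega^{-1}=\widetilde{\theta(w)}$ in $R_H$.
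Hence $\omega w\mapsto\omega\tilde w$ is an algebra isomorphism
$\C[W_H]\to R_H$.

Since $Z_H(u)$ acts on $\tS(u)$ through a finite group, Schur's lemma gives
$R_H=\prod_{(u,\alpha)}\End_\C(\chi_{u,\alpha})$. The simple modules over this
product of matrix algebras are the $\chi_{u,\alpha}$, each occurring once. This
proves the bijection.

By (S2), the whole construction commutes with isomorphisms of triples
$(H,B_K,T)$. Any other Borel subgroup of $K$ containing $T$ is $nB_Kn^{-1}$ with
$n\in N_K(T)$. Conjugation by such an $n$ fixes the class of $(u,\alpha)$, and it
acts on $W_H$ by an inner automorphism. So the bijection does not depend on
$B_K$. \sq

{\footnotesize
\begin{thebibliography}{AMS2}

\bibitem[ABPS]{ABPS} A.-M. Aubert, P. Baum, R. Plymen, M. Solleveld,
{\it The principal series of $p$-adic groups with disconnected centre},
arXiv:1409.8110.

\bibitem[AMS1]{AMS1} A.-M. Aubert, A. Moussaoui, M. Solleveld,
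{\it Generalizations of the Springer correspondence and cuspidal Langlands
parameters}, arXiv:1511.05335.

\bibitem[AMS2]{AMS2} A.-M. Aubert, A. Moussaoui, M. Solleveld,
{\it Graded Hecke algebras for disconnected reductive groups},
arXiv:1607.02713.

\bibitem[At]{At} M. F. Atiyah, {\it Vector bundles over an elliptic curve},
Proc. London Math. Soc. (3) {\bf 7} (1957), 414--452.

\bibitem[BEG]{BEG} V. Baranovsky, S. Evens, V. Ginzburg,
{\it Representations of quantum tori and double-affine Hecke algebras},
arXiv:math/0005024. Our numbering refers to this text. See also
{\it Representations of quantum tori and $G$-bundles on elliptic curves},
Progr. Math. {\bf 213}, Birkh\"auser, 2003.

\bibitem[BG]{BG} V. Baranovsky, V. Ginzburg,
{\it Conjugacy classes in loop groups and $G$-bundles on elliptic curves},
arXiv:alg-geom/9607008.

\bibitem[BM]{BM} W. Borho, R. MacPherson,
{\it Repr\'esentations des groupes de Weyl et homologie d'intersection pour les
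vari\'et\'es nilpotentes}, C. R. Acad. Sci. Paris {\bf 292} (1981), 707--710.

\bibitem[Bo]{Bo} A. Borel, {\it Linear algebraic groups}, 2nd ed., Springer,
1991.

\bibitem[BZN]{BZN} D. Ben-Zvi, D. Nadler, {\it Elliptic Springer theory},
Compositio Math. {\bf 151} (2015), arXiv:1302.7053.

\bibitem[CG]{CG} N. Chriss, V. Ginzburg,
{\it Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[DS]{DS} P. Dillery, D. Schwein,
{\it A stacky generalized Springer correspondence and rigid enhancements of
$L$-parameters}, arXiv:2308.11752.

\bibitem[FGL]{FGL} D. Fr\u a\c til\u a, S. Gunningham, P. Li,
{\it The Jordan--Chevalley decomposition for $G$-bundles on elliptic curves},
arXiv:2007.03229.

\bibitem[FM]{FM} R. Friedman, J. W. Morgan,
{\it Holomorphic principal bundles over elliptic curves}, arXiv:math/9811130.

\bibitem[Ra]{Ra} A. Ramanathan,
{\it Moduli for principal bundles over algebraic curves: I},
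Proc. Indian Acad. Sci. Math. Sci. {\bf 106} (1996), 301--328.

\bibitem[St]{St} R. Steinberg, {\it Endomorphisms of linear algebraic groups},
Mem. Amer. Math. Soc. {\bf 80} (1968).

\end{thebibliography}}

\end{document}
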